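\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\fm}[1]{\mathit{#1}}
\DeclareMathOperator{\rank}{rank}

\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newdefinition{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{frontmatter}
\title{A short proof of monadic second-order model-checking on representable
matroids of bounded branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strozecki proved that monadic second-order formulas on a matroid of bounded
branch-width, represented over a finite field, translate into formulas on a
labeled decomposition tree. We give a short proof of this theorem. The labels
form a linear system whose solutions are the partial sums of the linear
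relations between the elements, so no invariant of sets has to be carried
through the tree. We then use the translation to find the decomposition itself.
Hlin\v{e}n\'y's cubic time model-checking theorem thus follows from elementary
linear algebra and the theorem of Thatcher and Wright alone.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Monadic second-order logic ($MSO$) can state NP-complete properties, so
efficient model-checking calls for a restriction on the input. Finite automata
solve the problem in linear time on trees \cite{TW}, and Courcelle carried this
result over to graphs of bounded tree-width \cite{Cou}. For matroids, the
corresponding logic $MSO_M$ has a predicate for independence, and the usual
parameter is branch-width. Hlin\v{e}n\'y showed that a fixed $MSO_M$ sentence
can be checked in cubic time on matroids of bounded branch-width represented
over a fixed finite field \cite{Hli06}. His proof builds parse trees from
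boundaried matroids and applies an argument of Myhill--Nerode type.

Several other proofs are known. Kr\'al' records the subspace in which the span
of a set meets the boundary of a subtree, and derives a recurrence for the rank
\cite{Kra}. Funk, Mayhew and Newman work with classes of sets that cannot be
distinguished from outside a subtree, and bound their number by circuit
elimination \cite{FMN1,FMN2}. Boja\'nczyk treats the evaluation of parse trees
as an $MSO$ transduction \cite{Boj}. The closest work is that of Strozecki
\cite{Str}, whose main theorem translates every $MSO_M$ formula into an $MSO$
formula on an \emph{enhanced tree}, a branch decomposition labeled by small
matrices. He records the boundary vectors that a set generates nontrivially,
called its signatures, with an extra symbol for the trivial combination. One
lemma composes signatures, another decomposes them, and a third assembles the
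two by induction.

In this article we reprove Strozecki's theorem, for the same trees and with
free variables. The arguments of \cite{Kra,FMN1,FMN2,Str} summarize what a
\emph{set} does inside a subtree, and must then show that the summaries
compose. We start instead from one \emph{linear relation} of the whole matroid
and write its partial sum at each node. These sums lie in the boundaries by
definition. Conversely, boundary vectors that add up along the tree give a
relation, because the boundary of the root is zero. This observation,
Lemma~\ref{lem:flow}, replaces the signatures and their three lemmas, and it is
the only lemma needed for the main theorem. The formula it leads to is close to
Strozecki's; the saving is in the proof of its correctness.

The partial sums are borrowed from coding theory. On a path they are the states
of the trellis of Bahl, Cocke, Jelinek and Raviv \cite{BCJR}, and on a tree they
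give Forney's minimal realization of a code \cite{For}, see also \cite{Kas}.

As a corollary we obtain Hlin\v{e}n\'y's theorem. Earlier proofs quote a
separate decomposition algorithm at this point. The one quoted in \cite{Str},
due to Hlin\v{e}n\'y and Oum \cite{HO}, itself relies on $MSO_M$ model-checking
and on a bound for excluded minors, see \cite{JKO}. We need no such result. The
partial sums compute the labels, and the main theorem finds the decomposition,
along the lines of Oum's algorithm for rank-width \cite{Oum}. The matroid
grammars in the last part of \cite{Str} are a separate subject, which we do not
treat.

\section{Matroids and Decompositions}

\subsection{Represented Matroids}

Throughout, $\FF$ is a finite field with $k$ elements and $t\geq 1$ is an
integer. Let $A$ be a matrix over $\FF$ whose columns $a_e$ are indexed by a set
$S$ of size $n\geq 1$. Its space of \emph{relations} is
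\[
K=\Big\{x\in\FF^S \;\Big|\; \sum_{e\in S}x_ea_e=0\Big\}.
\]
The matroid $M$ represented by $A$ has ground set $S$. A set is
\emph{dependent} if it contains the support of a nonzero relation, and
\emph{independent} otherwise. An element $e$ is a \emph{loop} if $a_e=0$. For
$U\subseteq S$, we write $\spn{U}$ for the span of the columns indexed by $U$,
and $\rank(U)$ for its dimension. We refer to \cite{Oxl} for background.

\subsection{Boundaries and Branch-width}

The \emph{boundary} of $U\subseteq S$ is $B(U)=\spn{U}\cap\spn{S\setminus U}$.
Its dimension is the \emph{connectivity}
\[
\kappa(U)=\rank(U)+\rank(S\setminus U)-\rank(S).
\]
A vector is in $B(U)$ when it can be written both as $\sum_{e\in U}x_ea_e$ and
as $-\sum_{e\notin U}x_ea_e$. In other words,
\begin{equation}\label{eq:boundary}
B(U)=\Big\{\sum_{e\in U}x_ea_e \;\Big|\; x\in K\Big\}.
\end{equation}

\begin{definition}
A \emph{branch decomposition} of $M$ is a rooted tree in which every internal
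node has a left and a right child, and whose leaves are identified with the
elements of $S$. Let $S_s$ be the set of leaves of the subtree rooted at $s$,
let $B_s=B(S_s)$ and let $d_s=\dim B_s$. The \emph{width} of the decomposition
is the largest $d_s$. The \emph{branch-width} of $M$ is the least width of a
branch decomposition of $M$.
\end{definition}

At the root $S_s=S$, and therefore $B_s=\{0\}$.

\section{Enhanced Trees}

We recall the labels of \cite{Str}. Take a branch decomposition of width at most
$t$. For each node $s$, choose a matrix $C_s$ whose $d_s$ columns are a basis of
$B_s$. Matrices with no rows or no columns are allowed.

\begin{definition}[Enhanced tree]
Label each internal node $s$, with children $s_1$ and $s_2$, by a matrix
$N=(N_1|N_2|N_3)$ made of a maximal independent set of rows of
$(C_{s_1}|C_{s_2}|C_s)$, with its division into three blocks. Label a leaf $s$
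by $(0)$ if $d_s=0$, and otherwise by $(\alpha)$, where $\alpha$ is a nonzero
entry of $C_s$. The result is an \emph{enhanced tree} of $M$.\footnote{The
examples of \cite{Str} show an empty block as a zero column. No other column of
a label can be zero, so the two notations are interchangeable.}
\end{definition}

Loops are excluded in \cite{Str}. We allow them, and put an additional mark on
their leaves.

A label has at most $3t$ rows and $3t$ columns, so the labels come from a finite
alphabet determined by $t$ and $\FF$. The label of $s$ determines $d_s$. Since
the discarded rows are combinations of the retained ones, at each internal node
we have
\begin{equation}\label{eq:label}
N_1u+N_2v=N_3w \quad\Longleftrightarrow\quad C_{s_1}u+C_{s_2}v=C_sw.
\end{equation}

\section{Model-checking and Flows}

\subsection{Flows}

\begin{definition}[Flow]
A \emph{flow} on a branch decomposition is a choice of a vector $b_s\in B_s$ at
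every node, such that $b_s=b_{s_1}+b_{s_2}$ whenever $s$ has children $s_1$ and
$s_2$. Its \emph{support} is the set of leaves $e$ with $b_e\neq 0$.
\end{definition}

\begin{lemma}\label{lem:flow}
A set $X\subseteq S$ containing no loop is dependent if and only if some flow
has a nonempty support contained in $X$.
\end{lemma}

\begin{proof}
Let $x$ be a nonzero relation with support in $X$, and put
$b_s=\sum_{e\in S_s}x_ea_e$. By \eqref{eq:boundary}, this is a flow. It has the
same support as $x$, since $b_e=x_ea_e$ and $X$ contains no loop.

Conversely, take a flow with nonempty support in $X$. Since
$B_e\subseteq\spn{\{e\}}$, we can write $b_e=x_ea_e$ at each leaf, with $x_e=0$
outside the support. Then $x\neq0$. The sum $\sum_e x_ea_e$ is the value of the
flow at the root, where the boundary is $\{0\}$. Hence $x$ is a relation and $X$
is dependent.
\end{proof}

\begin{example}
Over $\FF_2$, let $a_1=\binom10$, $a_2=\binom01$ and $a_3=a_4=\binom11$. Let the
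root have children $p$ and $q$, with $S_p=\{1,2\}$ and $S_q=\{3,4\}$. Here
$C_e=a_e$ and $C_p=C_q=a_3$. The labels of $p$, of $q$ and of the root are
\[
\left(\begin{array}{c|c|c}1&0&1\\0&1&1\end{array}\right),\qquad
\left(\begin{array}{c|c|c}1&1&1\end{array}\right),\qquad
\left(\begin{array}{c|c|c}1&1&\phantom{0}\end{array}\right).
\]
In the coordinates $b_s=C_sy_s$, they read $y_1=y_2=y_p$, $y_3+y_4=y_q$ and
$y_p+y_q=0$. The nonzero flows have supports $\{3,4\}$, $\{1,2,3\}$ and
$\{1,2,4\}$, which are the minimal dependent sets.
\end{example}

\subsection{The Two Logics}

An $MSO$ formula is built from atoms by Boolean connectives and by quantifiers
over elements and over sets of elements. The atoms $x=y$ and $x\in X$ are always
available. In $MSO_M$, the domain is the ground set and the only other atom is
$\fm{indep}(X)$. On a labeled tree, the domain is the set of nodes. The other
atoms are $\fm{lchild}(s,s')$ and $\fm{rchild}(s,s')$, which say that $s'$ is
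the left or the right child of $s$, and $\fm{label}(s)=N$ for each label $N$.
From them one defines $\fm{leaf}(s)$, and $\fm{loop}(s)$ for the marked leaves.

\subsection{The Translation}

\begin{theorem}[Strozecki \cite{Str}]\label{thm:main}
From $t$, $\FF$ and an $MSO_M$ formula $\phi(\vec x)$, one can compute an $MSO$
formula $F(\phi)(\vec x)$ with the following property. For every matroid $M$
represented over $\FF$, every enhanced tree $T$ of $M$ of width at most $t$, and
every assignment $\vec c$ of elements and subsets of $S$ to the free variables,
\[
M\models\phi(\vec c)\quad\Longleftrightarrow\quad T\models F(\phi)(\vec c).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:label}, the flows are exactly the families $b_s=C_sy_s$, where
$y_s\in\FF^{d_s}$ and $N_1y_{s_1}+N_2y_{s_2}=N_3y_s$ at each internal node $s$
with label $N$. As the columns of $C_s$ are independent, $b_s\neq0$ if and only
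if $y_s$ has a nonzero entry.

Take one set variable $Y_u$ for each $u$ in the finite set
$\FF^0\cup\dots\cup\FF^t$, and let $s\in Y_u$ stand for $y_s=u$. Let
$\fm{coord}(\vec Y)$ be the first-order formula saying that each node $s$ is in
exactly one $Y_u$, and that this $u$ has the length $d_s$ given by the label of
$s$. The equations are expressed by
\begin{multline*}
\fm{flow}(\vec Y)\equiv\fm{coord}(\vec Y)\wedge\forall s,s_1,s_2\,
\Big[\fm{lchild}(s,s_1)\wedge\fm{rchild}(s,s_2)\Rightarrow\\
\bigvee_{\substack{N,u,v,w\\ N_1u+N_2v=N_3w}}
\big(\fm{label}(s)=N\wedge s_1\in Y_u\wedge s_2\in Y_v\wedge s\in Y_w\big)\Big].
\end{multline*}
Let $\fm{supp}(e,\vec Y)$ say that $e$ is a leaf and lies in some $Y_u$ for
which $u$ has a nonzero entry. By Lemma~\ref{lem:flow}, a set $X$ of leaves is
dependent in $M$ if and only if $T$ satisfies
\begin{multline*}
\fm{dep}(X)\equiv\exists e\,\big(e\in X\wedge\fm{loop}(e)\big)\ \vee\\
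\exists\vec Y\,\Big[\fm{flow}(\vec Y)\wedge\exists e\,\fm{supp}(e,\vec Y)
\wedge\forall e\,\big(\fm{supp}(e,\vec Y)\Rightarrow e\in X\big)\Big].
\end{multline*}
To obtain $F(\phi)$, restrict the variables of $\phi$ to leaves and to sets of
leaves, then replace each atom $\fm{indep}(X)$ by $\neg\fm{dep}(X)$, written
with fresh bound variables. The variables of $\phi$ have the same range on both
sides and its atoms have the same truth values, which proves the equivalence.
\end{proof}

\section{Applications and Extensions}

The proof of the main theorem is complete. We now turn it into an algorithm, by
means of the following classical result.

\begin{theorem}[Thatcher and Wright \cite{TW}]\label{thm:TW}
Let $\psi(X_1,\dots,X_p)$ be an $MSO$ formula on binary trees over a finite
alphabet. One can compute a finite bottom-up automaton which reads a tree with
$p$ additional bits at each node, and accepts if and only if the $p$ sets
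encoded by these bits satisfy $\psi$.
\end{theorem}

A fixed formula can thus be checked in linear time. Given a set $U$, one can
also find in linear time a set $X$ satisfying $\psi(U,X)$, or learn that there
is none. Going up, compute at each node the states reached for some choice of
$X$ in its subtree. Then trace these choices down from an accepting state at the
root, if there is one.

\subsection{Computing the Labels}

Equation~\eqref{eq:boundary} gives the boundaries without any intersection of
subspaces. The matrices $P_s$ below are the tree version of the state matrices
of a trellis, see \cite{GW}. A quadratic bound for this step is already known,
see \cite{CKO}.

\begin{lemma}\label{lem:labels}
Suppose we are given $A$ and a matrix $G$ whose columns span $K$, both with at
most $m$ rows and $m$ columns. A branch decomposition of width at most $t$ can
be turned into an enhanced tree with $O(t^3m^2)$ field operations.
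\end{lemma}

\begin{proof}
Let $g_e$ be the row of $G$ indexed by $e$, and let
$P_s=\sum_{e\in S_s}a_eg_e$. Since $P_sz=\sum_{e\in S_s}(Gz)_e\,a_e$, the column
space of $P_s$ is $B_s$ by \eqref{eq:boundary}.

From the leaves up, we write each $P_s$ as a sum $\sum_i c_ir_i$ of products of
a column by a row. We start with $a_eg_e$ at a leaf, and with the two sums found
for $P_{s_1}$ and $P_{s_2}$ at an internal node. If
$c_j=\sum_{i\neq j}\alpha_ic_i$ for some $j$, we rewrite the sum as
$\sum_{i\neq j}c_i(r_i+\alpha_ir_j)$, which has one term less. We proceed
symmetrically if the rows are dependent. In the end both families are
independent. The map $z\mapsto(r_iz)_i$ is then onto, so the $c_i$ are a basis of
the column space $B_s$. We take them as the columns of $C_s$.

Each node ends with at most $t$ terms, hence starts with at most $2t$. Each
search for a dependence costs $O(t^2m)$ by Gaussian elimination, and so does the
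choice of the rows of the label. There are fewer than $2m$ nodes.
\end{proof}

\subsection{Computing the Decomposition}

With a cubic time decomposition algorithm such as \cite{JKO},
Corollary~\ref{cor:mc} below follows at once. This subsection only serves to
avoid quoting one.

We use basic properties of $\kappa$. It is invariant under complement and is at
most $1$ on singletons. Like the rank, it is submodular:
\[
\kappa(U\cap Z)+\kappa(U\cup Z)\leq\kappa(U)+\kappa(Z).
\]
Being nonnegative, it is also subadditive. The next lemma is a form of the
splitting step of Oum and Seymour \cite{OS}. Call a set $U$ \emph{thin} if
$\kappa(U)\leq3t+1$.

\begin{lemma}\label{lem:split}
If $M$ has branch-width at most $t$, then every thin set $U$ with $|U|\geq2$ can
be partitioned into two nonempty thin sets.
\end{lemma}

\begin{proof}
Let $W=S\setminus U$. If $\kappa(U)\leq3t$, split off any element $e$ of $U$,
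since $\kappa(U\setminus\{e\})=\kappa(W\cup\{e\})\leq3t+1$.

Assume that $\kappa(U)=\kappa(W)=3t+1$. In a decomposition of width at most $t$,
take a lowest node $s$ with $\kappa(W\cap S_s)>t$. The root satisfies this
inequality and no leaf does, so $s$ exists and has two children. Subadditivity
gives $\kappa(W\cap S_s)\leq2t$, and then $\kappa(W\setminus S_s)>t$. If $Z$ is
$S_s$ or its complement, we thus have
$\kappa(U\cup Z)=\kappa(W\setminus Z)>t\geq\kappa(Z)$, and submodularity yields
$\kappa(U\cap Z)<\kappa(U)$. So $U\cap S_s$ and $U\setminus S_s$ are thin.
Neither equals $U$, hence both are nonempty.
\end{proof}

Thinness is expressible in $MSO_M$. Let $I$ and $J$ be maximal independent
subsets of $X$ and of $S\setminus X$. The set $I\cup J$ has rank $\rank(S)$ and
size $\rank(S)+\kappa(X)$. Hence $X$ is thin if and only if there are such $I$
and $J$ for which $I\cup J$ becomes independent after removing at most $3t+1$
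elements. We thus have a formula $\fm{split}(U,X)$ saying that
$\emptyset\neq X\subsetneq U$ and that $X$ and $U\setminus X$ are thin.

We now insert the elements one at a time, and use each decomposition to compute
the next one, as in \cite{Hli05,Oum}. As in \cite{Str}, the input matrix has at
most $n$ rows; otherwise one first discards the redundant ones.

\begin{corollary}[Hlin\v{e}n\'y \cite{Hli06}]\label{cor:mc}
There is a computable function $f$ such that an $MSO_M$ sentence $\phi$ of size
$l$ can be checked in time $f(t,k,l)\,n^3$ on a matroid $M$ with $n$ elements
and branch-width at most $t$, given by a matrix over a field with $k$ elements.
If an enhanced tree of width at most $t$ is given, the time is $f(t,k,l)\,n$.
\end{corollary}

\begin{proof}
The last claim follows from Theorems~\ref{thm:main} and~\ref{thm:TW}. It is
therefore enough to build an enhanced tree of width at most $3t+1$ in cubic
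time. The constants below depend computably on $t$ and $k$.

By Gaussian elimination and a permutation of the columns, put the matrix in the
form $(I|H)$, in time $O(n^3)$. Let $M_i$ be the matroid of the first $i$
columns. Either these columns are independent, or they form a matrix $(I|H_i)$
whose relations are spanned by the columns of $\binom{-H_i}{I}$. So
Lemma~\ref{lem:labels} applies to every $M_i$, with $m=n$.

A new element enlarges only one of the two spans that define a boundary, and by
at most one dimension. It thus raises the connectivity of each partition by $0$
or $1$. In particular, deleting leaves from a decomposition of $M$ and
suppressing their parents shows that every $M_i$ has branch-width at most $t$.

We build a decomposition of $M_i$ of width at most $3t+1$ for $i=1,\dots,n$,
starting from a single leaf. For $i>1$, join the decomposition of $M_{i-1}$ and
the new leaf under a new root. This decomposition of $M_i$ has width at most
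$3t+2$. Turn it into an enhanced tree $T$ in time $O(n^2)$, and translate
$\fm{split}$ by Theorem~\ref{thm:main} for the width $3t+2$. For any thin set
$U$ of $M_i$ with $|U|\geq2$, Lemma~\ref{lem:split} ensures that some $X$
satisfies $F(\fm{split})(U,X)$ in $T$, and we can find one in time $O(n)$.
Keeping $T$ fixed, start from the ground set of $M_i$, which is thin, and split
until only singletons remain. These $i-1$ splits form a decomposition of $M_i$
of width at most $3t+1$.

Each value of $i$ costs $O(n^2)$, and a last use of Lemma~\ref{lem:labels} gives
the enhanced tree of $M$. If $t$ is not given, try $t=1,2,\dots$ until no search
for a split fails.
\end{proof}

\subsection{Colors and Counting}

The logical extensions of \cite{Str} to colors and to modular counting need no
further argument about matroids. Unary predicates on the ground set are copied
to the labels of the leaves. An atom $|X|\equiv p \pmod q$ is translated like
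$\fm{dep}$: guess at each node a residue modulo $q$, equal to $1$ on $X$, to $0$
on the other leaves, to the sum of those of the children at an internal node,
and to $p$ at the root. Theorem~\ref{thm:main} and Corollary~\ref{cor:mc}
therefore hold for both extensions.

\section{Conclusion}

The translation from matroids to trees rests on a single fact: the boundary of a
set consists of the partial sums of the relations over that set. This fact makes
dependence a local condition, and it also computes the labels. The finiteness of
the field serves only to write the local equations in a finite formula.

Our running time is that of \cite{Hli06,Str}, and it is not the best known.
Choi, Korhonen and Oum reach quadratic time on matrices given in the form
$(I|H)$, by means of a fast algorithm for rank-width \cite{CKO}. We do not know
whether that bound has a comparably short proof.

\end{document}
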